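# Well-Quasi-Ordering of Matrices under Schur Complement over Arbitrary Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanté proved that, over a fixed finite field, σ-symmetric matrices of bounded rank-width are well-quasi-ordered by taking principal submatrices of Schur complements. This fails over every infinite field, and it fails when the finite field may vary. We prove a theorem that holds over all fields at once and contains Kanté's. Let $M_1,M_2,\dots$ be σ-symmetric matrices of bounded rank-width over arbitrary fields, and let $f_i$ be a polynomial with $f_i(M_i)\neq0$. Then, for some $i<j$, a principal submatrix $N$ of a Schur complement of $M_j$ satisfies $f_i(N)\ne0$. We deduce a Hilbert basis theorem for minor-closed classes of bounded rank-width, a polynomial-time test for each such algebraic class, and obstruction bounds that do not depend on the field. We also show that all representable matroids and delta-matroids of bounded branch-width, over all fields together, are well-quasi-ordered by minors and weak maps.

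*Keywords:* rank-width; well-quasi-ordering; Schur complement; Noetherianity; pivot-minor; delta-matroid.

## 1. Introduction

Oum and Seymour [20] introduced rank-width as a companion of clique-width. One of its advantages is that it is monotone under pivot-minors, and that this relation is a well-quasi-order once the rank-width is bounded [18]. That result belongs to a series. Robertson and Seymour [22] treated graphs of bounded tree-width. Geelen, Gerards and Whittle [10] treated matroids of bounded branch-width over a fixed finite field. Oum [19] unified these results in a theorem on symmetric and skew-symmetric matrices. Kanté [11] extended it to σ-symmetric matrices, which encode directed and edge-coloured graphs [14].

Call a principal submatrix of a Schur complement of $M$ a *minor* of $M$. Kanté's theorem says that σ-symmetric matrices are well-quasi-ordered by minors under two hypotheses: the rank-width is bounded, and the entries lie in one finite field. Removing the first hypothesis is the pivot-minor conjecture, which contains the Graph Minor Theorem (see [4] for recent work). We do not prove that conjecture. This paper removes the second hypothesis.

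The statement has to change, because infinite fields give infinite antichains, even of matroids of branch-width three [10]. A small example shows what survives. Let $J$ be the all-ones matrix, and let $M_n=J-nI$ be of order $n\ge2$ over $\mathbb Q$. It has rank-width $1$, and its minors of order $m$ are the matrices
$$-nI+\tfrac nb J,\qquad m\le b\le n .$$
So the $M_n$ form an antichain. However, as $n$ and $b$ vary, these minors are Zariski dense in the plane spanned by $I$ and $J$, and this plane contains $M_m$. No polynomial separates $M_m$ from the minors of the later matrices.

Our main result (Theorem 4.4) is that this always happens. In any infinite sequence of σ-symmetric matrices of bounded rank-width, all but finitely many terms lie in the Zariski closure of the minors of the later terms. The field may change from term to term if the polynomials have integer coefficients. Over a finite field every set of matrices of a given order is closed, and we recover the theorems above. In general we obtain the following.

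1. On matrices of bounded rank-width, any system of polynomial equations imposed on all minors is equivalent to a finite subsystem (Corollary 4.6). It can be tested with polynomially many field operations (Theorem 5.2).
2. Every minor-closed class of bounded rank-width defined by upper bounds on cut-ranks has obstructions of bounded size, with one bound for all fields (Theorem 5.1). The bounds for linear rank-width in [12, 13] depend on the order of the field.
3. In any infinite sequence of representable matroids of bounded branch-width, over any fields, some term is a rank-preserving weak-map image of a minor of a later one. The same holds for delta-matroids (Section 6).

The earlier proofs use finiteness of the field to apply the pigeonhole principle to the ways of gluing two subtrees. We treat the gluing data as variables instead. The proof has two steps.

(i) We represent a matrix by a tree with a bounded number of scalars at each node. The scalars are chosen so that, along a suitable embedding of trees, taking a minor only forgets some of them and leaves the others unchanged.

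(ii) We apply the well-quasi-ordering of labelled trees to the leading monomials of polynomials in these scalars.

Several ingredients are borrowed. Linked layouts, Tutte's linking theorem and the transport of bases along linked edges come from [10, 18, 19]. The linear systems on trees are the minimal realisations of coding theory [9, 15]. The leading-monomial argument goes back to Cohen [5] and Aschenbrenner and Hillar [1]; see [23] for a general form and [2] for trees. Draisma [7] discusses the connection between matroid minors and Noetherianity. The theorem of Draisma and Eggermont [8] on Plücker varieties concerns families that are stable under all linear maps, which minor-closed classes need not be.

Section 2 contains the preliminaries, and Section 3 the linking theorem. The main theorem is proved in Section 4. Section 5 gives applications to graphs, and Section 6 to delta-matroids and matroids.

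## 2. Preliminaries

Index sets of matrices are finite and non-empty. We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $M[X]$ for $M[X,X]$. The submatrix $M[\emptyset]$ counts as non-singular. Rings are commutative.

### 2.1. Well-Quasi-Order

A sequence $q_1,q_2,\dots$ in a quasi-ordered set is *bad* if there are no $i<j$ with $q_i\preceq q_j$. The set is *well-quasi-ordered* if it has no infinite bad sequence. In that case every infinite sequence has an infinite increasing subsequence. Finite products and finite unions of well-quasi-ordered sets are well-quasi-ordered.

Trees are finite and rooted. Each node may have a left child and may have a right child, and has no other children. Fix $k\ge1$. In a *weighted tree* each node $t$ has a weight $r(t)\in\{0,\dots,k\}$. A node $t'$ is *linked to* $t$ if $t'$ is $t$ or a descendant of $t$, and $r(t')=r(t)$ is the least weight on the path between them.

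An *embedding* of a weighted tree $T'$ in a weighted tree $T$ is a weight-preserving map $\varphi$ on nodes with the following two properties.

- A node $t$ has a left (right) child if and only if $\varphi(t)$ has one.
- Each $\varphi(t)$ is linked to the node $\hat t$, defined as follows. If $t$ is the root of $T'$, then $\hat t$ is the root of $T$. If $t$ is the left (right) child of $p$, then $\hat t$ is the left (right) child of $\varphi(p)$.

If the nodes carry labels from a quasi-ordered set, we also require the label of $t$ to be at most that of $\varphi(t)$.

Embeddings are injective, and they preserve the preorder (node, left subtree, right subtree). They map linked pairs to linked pairs, so a composition of embeddings is an embedding.

The next result is a form of Friedman's extension of Kruskal's theorem [24, 16]; see also [22]. We include a proof of the version we need.

**Theorem 2.1.** *If $Q$ is well-quasi-ordered, then $Q$-labelled weighted trees are well-quasi-ordered by embedding.*

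*Proof.* We prove this for trees with all weights at least $w$, and for all $Q$, by downward induction on $w$. There are no such trees for $w=k+1$. Assume the statement for $w+1$. A *subtree* consists of a node and all its descendants. We first show:

(∗) Let $\mathcal S$ be a well-quasi-ordered set of trees with root weight $w$. Let $\mathcal A$ be a set of trees with root weight greater than $w$, all of whose subtrees with root weight $w$ lie in $\mathcal S$. Then $\mathcal A$ is well-quasi-ordered.

In each tree of $\mathcal A$, delete the subtrees with root weight $w$. Add two entries to the label of each remaining node: the subtree deleted at its left child and the one deleted at its right child. Use a new, incomparable symbol when there is none. The pruned trees are well-quasi-ordered by induction. An embedding between pruned trees extends to the original trees, using the embeddings given by the new labels. This proves (∗).

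Suppose that there is an infinite bad sequence with root weight $w$. Choose one, $T_1,T_2,\dots$, by successively taking each $T_i$ as small as possible. Let $\mathcal S$ be the set of proper subtrees of the $T_i$ with root weight $w$. Each of them embeds in the tree it comes from, since all weights are at least $w$.

The set $\mathcal S$ is well-quasi-ordered. Otherwise it has a bad sequence $S_1,S_2,\dots$, where $S_m$ comes from $T_{i_m}$, and after dropping an initial segment we have $i_1\le i_m$ for all $m$. Then $T_1,\dots,T_{i_1-1},S_1,S_2,\dots$ is bad, contrary to the choice of $T_{i_1}$.

By (∗), the subtrees at the children of the roots of the $T_i$ form a well-quasi-ordered set. So for some $i<j$ the root label, the left subtree and the right subtree of $T_i$ are at most those of $T_j$, a missing subtree being matched only with a missing one. Then $T_i$ embeds in $T_j$, a contradiction.

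Thus the trees with root weight $w$ are well-quasi-ordered. By (∗), so are the others. ∎

### 2.2. Matrices and Rank-Width

A $(V,V)$-matrix $M$ over a field $\mathbb F$ is *rank-symmetric* if
$$\operatorname{rk}M[X,Y]=\operatorname{rk}M[Y,X]\qquad\text{for all }X,Y\subseteq V.$$
This is the only symmetry we use.

Recall from [11] that $M$ is *$(\sigma,\epsilon)$-symmetric* if $\epsilon(x)m_{xy}=\epsilon(y)\sigma(m_{yx})$ for all $x,y$. Here $\epsilon:V\to\{\pm1\}$, and $\sigma$ is an involution of $\mathbb F$ such that $a\mapsto\sigma(a)/\sigma(1)$ is an automorphism. The transpose of such a matrix is obtained by applying an automorphism to the entries and scaling rows and columns. Hence it is rank-symmetric. Symmetric, skew-symmetric and Hermitian matrices are special cases.

If $M[A]$ is non-singular and $B=V\setminus A$, the *Schur complement* is
$$M/A=M[B]-M[B,A]\,M[A]^{-1}M[A,B].$$
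A *minor* of $M$ is a matrix obtained from some $(M/A)[U]$ by renaming its indices. The quotient formula $(M/A)/A'=M/(A\cup A')$ shows that a minor of a minor is a minor. For $X,Y\subseteq V\setminus A$ we have
$$\operatorname{rk}(M/A)[X,Y]=\operatorname{rk}M[A\cup X,A\cup Y]-|A|.\tag{1}$$
In particular, minors of rank-symmetric matrices are rank-symmetric.

The *cut-rank* of $X\subseteq V$ is $\rho_M(X)=\operatorname{rk}M[X,V\setminus X]$. A *layout* of $V$ is a tree whose leaves are the elements of $V$ and whose other nodes have two children. We write $V_t$ for the set of leaves of the subtree at $t$. The *width* of the layout is the maximum of $\rho_M(V_t)$, and the *rank-width* of $M$ is the least width of a layout. Suppressing the root gives the unrooted definition of [11].

Let $N=(M/A)[U]$. Then
$$\rho_N(X\cap U)\le\rho_M(X)\qquad\text{for all }X\subseteq V.$$
Indeed, the matrix in (1) that computes the left side is obtained from a submatrix of $M[X,V\setminus X]$ by adding $|A|$ rows and columns in total. So rank-width does not increase under minors. Also, deleting one index lowers the rank-width by at most one.

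The cut-rank function of a rank-symmetric matrix is symmetric and submodular (see Section 3). The following is therefore the linked decomposition theorem of [10], with one edge subdivided to make a root. The case where $t$ is the root is trivial.

**Theorem 2.2** ([10]). *Let $M$ be rank-symmetric, of rank-width at most $k$. It has a layout of width at most $k$ with the following property, for the weights $r(t)=\rho_M(V_t)$. Whenever $t'$ is linked to $t$, every set $Z$ with $V_{t'}\subseteq Z\subseteq V_t$ has $\rho_M(Z)\ge r(t)$.*

We call such a layout *linked*.

## 3. Chain Groups and Linking

Let $K=\mathbb F^2$. A *chain* on $V$ is a map $u:V\to K$. We also write it as a pair $(x,y)$ with $x,y\in\mathbb F^V$. A *chain group* is a vector space of chains. The chain group of a matrix is
$$L(M)=\{(x,Mx):x\in\mathbb F^V\}.$$

Let $\mathsf a=\{0\}\times\mathbb F$ and $\mathsf b=\mathbb F\times\{0\}$. A *pattern* $p$ assigns to each $v\in V$ one of the subspaces $0,\mathsf a,\mathsf b,K$. For a chain group $L$, put
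$$d_L(p)=\dim\{u\in L:u(v)\in p(v)\text{ for all }v\}.$$
With intersections and sums taken at each index, we have
$$d_L(p)+d_L(q)\le d_L(p\cap q)+d_L(p+q).\tag{2}$$

Let $p^\perp$ be obtained from $p$ by exchanging the values $0$ and $K$. We call $L$ *balanced* if, for every $p$,
$$d_L(p)-d_L(p^\perp)=|p^{-1}(K)|-|p^{-1}(0)|.$$
This condition replaces the lagrangian condition of [11, 19].

**Lemma 3.1.** *If $M$ is rank-symmetric, then $L(M)$ is balanced.*

*Proof.* Let $X=p^{-1}(\{0,\mathsf b\})$ and $Y=p^{-1}(\{\mathsf b,K\})$. Then $d_{L(M)}(p)=|Y|-\operatorname{rk}M[X,Y]$. Passing to $p^\perp$ exchanges $X$ and $Y$, and $|Y|-|X|=|p^{-1}(K)|-|p^{-1}(0)|$. ∎

Let $L$ be balanced. Write $L^X$ for the space of chains of $L$ that vanish outside $X$, and put
$$\rho_L(X)=|X|-\dim L^X.$$
Balance gives $\dim L=|V|$ and $\rho_L(X)=\rho_L(V\setminus X)$. By (2), $\rho_L$ is submodular. For $L=L(M)$ it equals $\rho_M$.

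A *selection* on $W\subseteq V$ is a map $s:W\to\{\mathsf a,\mathsf b\}$. A chain $u$ *obeys* $s$ if $u(v)\in s(v)$ for all $v\in W$. Let $L_s$ be the space of chains of $L$ that obey $s$, and let $L\circ s$ be the space of their restrictions to $V\setminus W$. For a pattern $p$ on $V\setminus W$,
$$d_{L\circ s}(p)=d_L(p\cup s)-d_L(0\cup s),\tag{3}$$
where $0$ is the zero pattern. Hence $L\circ s$ is balanced. Also $(L\circ s)\circ s'=L\circ(s\cup s')$.

The next proposition is Tutte's linking theorem in this setting. The uncrossing proof follows [10, 19].

**Proposition 3.2.** *Let $L$ be balanced and $X\subseteq Y\subseteq V$. Suppose that $\rho_L(Z)\ge r$ whenever $X\subseteq Z\subseteq Y$. Then there is a selection $s$ on $Y\setminus X$ with $\rho_{L\circ s}(X)\ge r$.*

*Proof.* By induction it is enough to remove one element $v\in Y\setminus X$ while keeping the hypothesis. Let $\rho_{\mathsf a}$ and $\rho_{\mathsf b}$ be the functions $\rho$ of the two chain groups obtained by a selection on $\{v\}$. Let $Z_1,Z_2$ lie between $X$ and $Y\setminus\{v\}$.

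Apply (2) to two patterns. The first is $K$ on $Z_1$ and $\mathsf a$ at $v$. The second is $K$ on $Z_2$ and $\mathsf b$ at $v$. Both are $0$ elsewhere. Using (3), we get
$$\begin{aligned}
\rho_{\mathsf a}(Z_1)+\rho_{\mathsf b}(Z_2)&\ge|Z_1|+|Z_2|-\dim L^{Z_1\cap Z_2}-\dim L^{Z_1\cup Z_2\cup\{v\}}\\
&=\rho_L(Z_1\cap Z_2)+\rho_L(Z_1\cup Z_2\cup\{v\})-1\ \ge\ 2r-1.
\end{aligned}$$
So $\rho_{\mathsf a}(Z_1)$ and $\rho_{\mathsf b}(Z_2)$ cannot both be less than $r$. One of the two selections therefore keeps the hypothesis. ∎

For $X\subseteq V$ define
$$H_X=L/(L^X\oplus L^{V\setminus X}),$$
and let $\pi_X:L\to H_X$ be the quotient map. The space $H_X$ has dimension $2\rho_L(X)$.

**Lemma 3.3.** *Let $u,u'\in L$.*

1. *If $u$ and $u'$ agree on $X$, or agree outside $X$, then $\pi_X(u)=\pi_X(u')$.*
2. *If $\pi_X(u)=\pi_X(u')$, then the chain equal to $u$ on $X$ and to $u'$ outside $X$ belongs to $L$.*

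*Proof.* The first statement is immediate. For the second, write $u-u'=w+w'$ with $w\in L^X$ and $w'\in L^{V\setminus X}$. The chain in question is $u'+w$. ∎

We call the operation in (2) of this lemma *splicing along $X$*.

**Proposition 3.4.** *In the situation of Proposition 3.2, suppose also that $\rho_L(X)=\rho_L(Y)=r$. Then there are a selection $s$ on $Y\setminus X$ and an isomorphism $\theta:H_X\to H_Y$ such that $\pi_X(L_s)=H_X$, and $\pi_Y=\theta\pi_X$ on $L_s$.*

*Proof.* Take $s$ from Proposition 3.2. Put $L'=L\circ s$ and $\bar Y=V\setminus Y$. Then $\rho_{L'}(X)=\rho_{L'}(\bar Y)\ge r$. Ignoring zero coordinates, we have $L^X\subseteq L'^X$ and $L^{\bar Y}\subseteq L'^{\bar Y}$. Comparing dimensions shows that both inclusions are equalities, and that $\rho_{L'}(X)=r$.

Let $u\in L_s$. We have $\pi_X(u)=0$ exactly when $u|_X\in L^X=L'^X$. Since $u|_{X\cup\bar Y}\in L'$, this holds exactly when $u|_{\bar Y}\in L'^{\bar Y}=L^{\bar Y}$, that is, when $\pi_Y(u)=0$.

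So $\pi_X$ and $\pi_Y$ have the same kernel on $L_s$. This kernel is the preimage of $L'^X\oplus L'^{\bar Y}$, so it has codimension $2r$. Both $H_X$ and $H_Y$ have dimension $2r$. Hence both maps are onto, and they differ by an isomorphism. ∎

Finally we translate selections back into minors.

**Lemma 3.5.** *Let $M$ be rank-symmetric. If $L(M)\circ s=L(N)$, then $N$ is a minor of $M$.*

*Proof.* Let $U$ be the index set of $N$, and let $A=s^{-1}(\mathsf b)$. The selection imposes $y=0$ on $A$, and $x=0$ on $V\setminus(U\cup A)$.

Choose a maximal set $A_0\subseteq A$ with $M[A_0]$ non-singular. Put $M'=M/A_0$ and $B=A\setminus A_0$. By maximality, all principal subdeterminants of $M'[B]$ of order one or two vanish. Thus its diagonal is zero and $m'_{vw}m'_{wv}=0$ for $v,w\in B$. Rank-symmetry gives $M'[B]=0$.

Eliminating the variables indexed by $A_0$, we obtain
$$L(M)\circ s=\{(x,\ M'[U]x+M'[U,B]x') : x\in\mathbb F^U,\ x'\in\mathbb F^B,\ M'[B,U]x=0\}.$$
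This space is the graph of a linear map on $\mathbb F^U$. That forces $M'[B,U]=0$ and $M'[U,B]=0$. Hence $N=M'[U]$. ∎

## 4. Representations of Matrices by Trees

Let $M$ be rank-symmetric, let $L=L(M)$, and let $T$ be a linked layout of width at most $k$. We first choose coordinates on the spaces $H_{V_t}$ in which every linking becomes the identity.

**Lemma 4.1.** *There are linear maps $\xi_t:L\to\mathbb F^{2r(t)}$, each equal to $\pi_{V_t}$ followed by an isomorphism, with the following property. Whenever $t'$ is linked to $t$, there is a selection $s(t,t')$ on $V_t\setminus V_{t'}$ such that*

(a) *$\xi_t=\xi_{t'}$ on $L_{s(t,t')}$;*

(b) *$\xi_{t'}$ maps $L_{s(t,t')}$ onto $\mathbb F^{2r(t)}$.*

*Proof.* Work downwards from the root. If $t'$ is linked to no proper ancestor, choose the isomorphism at $t'$ arbitrarily. Otherwise, let $t$ be the nearest proper ancestor to which it is linked. Apply Proposition 3.4 to $V_{t'}\subseteq V_t$, and transport the coordinates at $t$ through $\theta$. This gives (a) and (b) for this pair.

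For an arbitrary linked pair, let $t=t_0,t_1,\dots,t_m=t'$ be the nodes of weight $r(t)$ on the path. Consecutive nodes form pairs of the kind just treated. Let $s(t,t')$ be the union of the selections $s(t_{i-1},t_i)$, whose domains are disjoint. Then (a) is clear.

For (b), fix $z\in\mathbb F^{2r(t)}$. For each $i$, choose a chain of $L$ that obeys $s(t_{i-1},t_i)$ and has value $z$ under $\xi_{t_{i-1}}$ and $\xi_{t_i}$. Splice these chains along $V_{t_1},\dots,V_{t_{m-1}}$. ∎

We now attach a matrix $C_t$ to each node. If $t$ has children $t_1,t_2$, consider the space
$$\{(\xi_tu,\ \xi_{t_1}u,\ \xi_{t_2}u):u\in L\}.$$
The map from $L$ onto this space has kernel $L^{V_{t_1}}\oplus L^{V_{t_2}}\oplus L^{V\setminus V_t}$. So the space has dimension $e=r(t)+r(t_1)+r(t_2)$ inside $\mathbb F^{2e}$. Let $C_t$ be an $e\times2e$ matrix whose kernel is this space.

For a leaf $v$, consider $\{(u(v),\xi_vu):u\in L\}$. The map from $L$ onto it has kernel $L^{V\setminus\{v\}}$. So it has dimension $e=1+r(v)$ inside $\mathbb F^{2e}$. Again let $C_v$ be an $e\times 2e$ matrix with this kernel.

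We call $(T,C)$, with $C=(C_t)$, a *tree representation* of $M$. The size of $C_t$ depends only on the weights of $t$ and its children, and $C_t$ has at most $18k^2$ entries.

More generally, let $T'$ be any weighted tree with root weight $0$ in which every node has zero or two children. Let $C'$ be any family of matrices of the corresponding sizes. The linear system $E(T',C')$ has unknowns $(x_v,y_v)\in K$ for the leaves $v$, and $z_t\in\mathbb F^{2r(t)}$ for all nodes $t$. Its equations are
$$C'_t(z_t,z_{t_1},z_{t_2})=0\quad\text{at inner nodes},\qquad C'_v(x_v,y_v,z_v)=0\quad\text{at leaves}.$$
For an embedding $\varphi:T'\to T$, let $\varphi^*C$ be the family $(C_{\varphi(t)})_t$. It is obtained from $C$ by forgetting the nodes outside the image of $\varphi$.

**Proposition 4.2.** *Let $(T,C)$ be a tree representation of $M$, let $\varphi:T'\to T$ be an embedding, and let $U$ be the image of the set of leaves of $T'$. There is a selection $s$ on $V\setminus U$ such that the solutions of $E(T',\varphi^*C)$ are exactly the tuples*
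$$(x_v,y_v)=u(\varphi(v)),\qquad z_t=\xi_{\varphi(t)}u,\qquad\text{with }u\in L_s.$$

*Proof.* The set $V\setminus U$ is the disjoint union of the sets $V_{\hat t}\setminus V_{\varphi(t)}$, over the nodes $t$ of $T'$. Let $s$ be the union of the selections $s(\hat t,\varphi(t))$.

If $u\in L_s$, then $\xi_{\hat t}u=\xi_{\varphi(t)}u$ for all $t$, by Lemma 4.1(a). The children of an inner node $\varphi(t)$ are $\hat t_1$ and $\hat t_2$. So the tuple given by $u$ is a solution.

Conversely, fix a solution. We construct chains $u^t\in L$, from the leaves upwards, such that:

- $u^t$ obeys $s$ inside $V_{\hat t}$, and $\xi_{\hat t}u^t=z_t$;
- $u^t$ gives the prescribed values of all unknowns at $t$ and its descendants.

If $t$ is a leaf, the equation at $t$ gives a chain $u\in L$ with the prescribed values at $t$. If $t$ is an inner node, the equation at $t$ gives a chain of $L$ with values $z_t,z_{t_1},z_{t_2}$ under $\xi_{\varphi(t)},\xi_{\hat t_1},\xi_{\hat t_2}$. Splice $u^{t_1}$ and $u^{t_2}$ into it along $V_{\hat t_1}$ and $V_{\hat t_2}$, and call the result $u$. In both cases, by Lemma 3.3, $u$ obeys $s$ inside $V_{\varphi(t)}$ and gives the prescribed values at $t$ and below.

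By Lemma 4.1(b), some $w\in L$ obeys $s(\hat t,\varphi(t))$ and has $\xi_{\varphi(t)}w=z_t$. Let $u^t$ equal $u$ on $V_{\varphi(t)}$ and $w$ elsewhere. Then $u^t\in L$, and $\xi_{\hat t}u^t=z_t$ by Lemma 4.1(a).

The chain constructed at the root is the one required. ∎

Suppose that $T'$ has $n$ leaves. Each non-root node contributes its weight to the number of equations twice, once at itself and once at its parent. So $E(T',C')$ has $n+2\sum_tr(t)$ equations. This is also the number of scalar unknowns once the $x_v$ are regarded as parameters.

Let $\Delta_{T'}(C')$ be the determinant of this square system. By Cramer's rule there is a matrix $P_{T'}(C')$ such that, when $\Delta_{T'}(C')\neq0$, the unique solution has
$$y=\Delta_{T'}(C')^{-1}P_{T'}(C')\,x .$$
Both $\Delta_{T'}$ and the entries of $P_{T'}$ are polynomials with integer coefficients in the entries of $C'$. They depend only on the weighted tree $T'$, and not on the field.

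**Proposition 4.3.** *Let $(T,C)$ be a tree representation of $M$.*

1. *$\Delta_T(C)\ne0$ and $M=P_T(C)/\Delta_T(C)$.*
2. *If $\varphi:T'\to T$ is an embedding and $\Delta_{T'}(\varphi^*C)\ne0$, then $P_{T'}(\varphi^*C)/\Delta_{T'}(\varphi^*C)$ is a minor of $M$, in which the leaf $v$ of $T'$ corresponds to the index $\varphi(v)$.*

*Proof.* Apply Proposition 4.2 to the identity embedding. For each $x$ the system $E(T,C)$ has exactly one solution, and it satisfies $y=Mx$. This proves the first statement.

For the second, let $N$ be the matrix in question. Proposition 4.2 gives $L\circ s=L(N)$, after renaming indices by $\varphi$. Apply Lemma 3.5. ∎

We can now prove the main theorem. A polynomial *on* a finite set $U$ is a polynomial in variables indexed by $U\times U$. It can be evaluated at a $(U,U)$-matrix over any field that is an algebra over its ring of coefficients.

**Theorem 4.4.** *Let $R$ be a Noetherian ring, $k$ a positive integer and $Q$ a well-quasi-ordered set. For each $i\ge1$, let*

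- *$\mathbb F_i$ be a field that is an $R$-algebra;*
- *$M_i$ be a rank-symmetric $(V_i,V_i)$-matrix over $\mathbb F_i$ of rank-width at most $k$, with a labelling $\gamma_i:V_i\to Q$;*
- *$f_i$ be a polynomial on $V_i$ over $R$ with $f_i(M_i)\ne0$.*

*Then there are $i<j$, a set $A\subseteq V_j$ with $M_j[A]$ non-singular, and an injection $\mu:V_i\to V_j\setminus A$, such that $\gamma_i(v)\preceq\gamma_j(\mu(v))$ for all $v$ and*
$$f_i\Big(\big((M_j/A)_{\mu(v)\mu(w)}\big)_{v,w\in V_i}\Big)\ne0 .$$

The two main cases are $R=\mathbb Z$ with arbitrary fields $\mathbb F_i$, and $R=\mathbb F_i=\mathbb F$.

*Proof.* Suppose not. Choose a tree representation $(T_i,C^i)$ of each $M_i$. Call an embedding $T_i\to T_j$ *admissible* if it respects the labels $\gamma_i,\gamma_j$ on the leaves. Compositions of admissible embeddings are admissible.

Let $R[T_i]$ be the polynomial ring over $R$ with one variable for each position in each matrix $C^i_t$. An embedding $\varphi:T_i\to T_j$ induces a map $\varphi_*:R[T_i]\to R[T_j]$ that renames variables, and
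$$(\varphi_*g)(C)=g(\varphi^*C).$$
Order the variables by the preorder of their nodes, and then by their positions. Order the monomials of $R[T_i]$ lexicographically. This is a well-order compatible with multiplication. Since embeddings preserve the preorder, $\varphi_*$ preserves leading monomials and leading coefficients.

Call $g\in R[T_i]$ *$i$-separating* if

- $g(C^i)\ne0$, and
- $g(\varphi^*C^j)=0$ for every $j>i$ and every admissible embedding $\varphi:T_i\to T_j$.

Such a polynomial exists. Let $d$ be the degree of $f_i$, and put
$$g=\Delta_{T_i}^{\,d+1}\,f_i(P_{T_i}/\Delta_{T_i}).$$
This is a polynomial divisible by $\Delta_{T_i}$. By Proposition 4.3(1), $g(C^i)\ne0$. If $g(\varphi^*C^j)\ne0$ for an admissible $\varphi$ with $j>i$, then $\Delta_{T_i}(\varphi^*C^j)\ne0$. In that case Proposition 4.3(2) gives the conclusion of the theorem, contrary to our assumption.

For each $i$, choose an $i$-separating polynomial $g_i$ whose leading monomial $m_i$ is least. Let $c_i\in R$ be its leading coefficient.

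Label each node of $T_i$ by the exponents of its variables in $m_i$, padded with zeros to a vector in $\mathbb N^{18k^2}$. At a leaf, add the label given by $\gamma_i$. These labels lie in a well-quasi-ordered set. By Theorem 2.1 there is an infinite set $I$ of indices with the following property: for all $i<j$ in $I$ there is an admissible embedding $\varphi_{ij}:T_i\to T_j$ such that $(\varphi_{ij})_*m_i$ divides $m_j$.

Since $R$ is Noetherian, there is $j\in I$ with
$$c_j=\sum_{i\in I,\ i<j}a_ic_i,\qquad a_i\in R.$$
Define
$$g=g_j-\sum_{i\in I,\ i<j}a_i\,\frac{m_j}{(\varphi_{ij})_*m_i}\,(\varphi_{ij})_*g_i .$$
Each $(\varphi_{ij})_*g_i$ vanishes at $C^j$, because $g_i$ is $i$-separating. It also vanishes at $\psi^*C^l$ for every $l>j$ and every admissible $\psi:T_j\to T_l$, because $\psi\varphi_{ij}$ is admissible. So $g$ takes the same values as $g_j$ at all these points, and is $j$-separating.

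But the terms in $m_j$ cancel, so every monomial of $g$ is smaller than $m_j$. This contradicts the choice of $g_j$. ∎

**Corollary 4.5.** *Let $\mathbb F$ be any field, and let $M_1,M_2,\dots$ be rank-symmetric matrices over $\mathbb F$ of bounded rank-width. For all but finitely many $i$, the matrix $M_i$ lies in the Zariski closure of the set of $(V_i,V_i)$-matrices that are minors of some $M_j$ with $j>i$.*

*Proof.* Each exceptional $i$ has a polynomial $f_i$ that vanishes on that set but not at $M_i$. If there were infinitely many, they would contradict Theorem 4.4. ∎

Say that $M$ *satisfies* a polynomial $f$ on $U$ if $f(N)=0$ for every minor $N$ of $M$ with index set $U$. Every minor of $M$ then satisfies $f$ as well.

**Corollary 4.6** (Basis theorem). *Let $\mathcal P$ be any set of polynomials over a Noetherian ring $R$, on finite sets of arbitrary sizes. Consider rank-symmetric matrices over fields that are $R$-algebras.*

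1. *For every $k$ there is a finite $\mathcal P_0\subseteq\mathcal P$ such that every matrix of rank-width at most $k$ that satisfies $\mathcal P_0$ satisfies $\mathcal P$.*
2. *If the matrices satisfying $\mathcal P$ have bounded rank-width, then some finite $\mathcal P_0\subseteq\mathcal P$ is equivalent to $\mathcal P$ on all matrices.*

*Proof.* If (1) fails, we can successively choose matrices $M_i$ of rank-width at most $k$ and polynomials $f_i\in\mathcal P$ such that $M_i$ satisfies $f_1,\dots,f_{i-1}$ but not $f_i$. Replacing $M_i$ by a minor, we may assume that $f_i(M_i)\ne0$. This contradicts Theorem 4.4.

For (2), let $k$ be the bound, and take $\mathcal P_0$ from (1) for $k+1$. Suppose that $M$ is a smallest matrix satisfying $\mathcal P_0$ but not $\mathcal P$. Its proper principal submatrices satisfy $\mathcal P$. So $M$ has rank-width at most $k+1$, a contradiction. ∎

**Corollary 4.7.** *Let $\mathcal C$ be a minor-closed class of rank-symmetric matrices of bounded rank-width over a field. If $\mathcal C$ has only finitely many members on each index set, then it is well-quasi-ordered by minors.*

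*Proof.* Choose $f_i$ to be non-zero at $M_i$ and zero at every other member of $\mathcal C$ on $V_i$. ∎

For finite fields this gives the main theorems of [11, 19].

The symmetry hypothesis cannot simply be dropped. Consider the adjacency matrices of directed cycles over $\mathbb F_2$. They have layouts in which both off-diagonal blocks of every cut have rank at most one. Their proper non-empty principal submatrices are nilpotent, so their only minors are principal submatrices. Hence they form an infinite antichain.

## 5. Applications to Graphs

An edge-coloured graph with non-zero colours from a field is the same as a matrix over that field. For $(\sigma,\epsilon)$-symmetric graphs, our minors are σ-loop-pivot-minors in the sense of [11]. So Section 4 applies to such graphs even when there are infinitely many colours. We derive the two usual consequences of a well-quasi-ordering theorem: bounded obstructions and efficient recognition.

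### 5.1. Obstructions for Width Parameters

Let $\mathcal C$ be a minor-closed class of rank-symmetric matrices, whose members may be over different fields. Call it *cut-closed* if $M\in\mathcal C$ whenever $M$ is rank-symmetric and some $N\in\mathcal C$ on the same index set has $\rho_M\le\rho_N$. An *obstruction* is a rank-symmetric matrix outside $\mathcal C$ all of whose smaller minors lie in $\mathcal C$.

For example, the matrices of rank-width at most $k$, of linear rank-width at most $k$, or of rank-depth at most $k$ [6] form cut-closed classes of bounded rank-width.

**Theorem 5.1.** *For every cut-closed class of bounded rank-width there is an integer $h$ such that every obstruction, over every field, has at most $h$ indices.*

*Proof.* If the class has rank-width at most $k$, its obstructions have rank-width at most $k+1$. Suppose that $M_1,M_2,\dots$ are obstructions of strictly increasing order.

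For each $X\subseteq V_i$, choose a non-singular submatrix of $M_i[X,V_i\setminus X]$ of maximum order. Let $f_i$ be the product of the corresponding determinants, as a polynomial over $\mathbb Z$. Theorem 4.4 gives $i<j$ and a minor $N$ of $M_j$ on $V_i$ with $f_i(N)\ne0$. Then $\rho_{M_i}\le\rho_N$.

The minor $N$ is smaller than $M_j$, so it belongs to the class. Hence so does $M_i$, a contradiction. ∎

### 5.2. Recognition

**Theorem 5.2.** *Fix a field $\mathbb F$, an integer $k$ and a set $\mathcal P$ of polynomials over $\mathbb F$. There is an algorithm that decides whether a given rank-symmetric matrix of order $n$ over $\mathbb F$ has rank-width at most $k$ and satisfies $\mathcal P$. It takes $n^{O(1)}$ steps, where a field operation or a test for zero counts as one step.*

*Proof.* For fixed $k$, the algorithm of Oum and Seymour [21] finds a layout of width at most $k$ for a symmetric submodular function, if one exists, with polynomially many evaluations. So we may assume that such a layout is given. By Corollary 4.6, it suffices to test one fixed polynomial $f$, of degree $d$, on a set of size $h$. We try each of the at most $n^h$ ordered sets $Y$ of $h$ indices.

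For $A\subseteq V\setminus Y$, put
$$g(A)=(\det M[A])^{d+1}f((M/A)[Y]),$$
with $g(A)=0$ if $M[A]$ is singular. We must decide whether $g$ is identically zero. The entries of $M/A$ are quotients of determinants. So $g(A)$ is a fixed homogeneous polynomial of degree $d+1$ in $\det M[A]$ and the numbers $\det M[A\cup\{v\},A\cup\{w\}]$, for $v,w\in Y$.

We use representative sets, as in [17]. For a node $t$, let $X=V_t\setminus Y$, so that $\rho_M(X)\le k+h$. Choose $I,J\subseteq V\setminus X$, each of size at most $k+h$, such that the rows of $M[I,X]$ span those of $M[V\setminus X,X]$, and the columns of $M[X,J]$ span those of $M[X,V\setminus X]$. For $A\subseteq X$, let $\beta(A)$ be the vector of the determinants
$$\det\begin{pmatrix}M[A]&M[A,J']\\ M[I',A]&0\end{pmatrix},\qquad I'\subseteq I,\quad J'\subseteq J,\quad |I'|=|J'|.$$
It has a bounded number of coordinates.

Fix ordered sets $S,S'\subseteq V\setminus X$ of equal size. Then $\det M[A\cup S,A\cup S']$, with $A$ listed first, is a linear function of $\beta(A)$ whose coefficients do not depend on $A$. To see this, first expand the determinant in the subdeterminants of the block $M[S,S']$. The other factors are bordered determinants with a zero corner. Then express their border rows and columns through $I$ and $J$.

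Consequently, for fixed $B\subseteq V\setminus(X\cup Y)$, the value $g(A\cup B)$ is a linear function of $\beta(A)^{\otimes(d+1)}$.

Call a family of subsets of $X$ *representative* if, whenever $g(A\cup B)\neq0$ for some $A\subseteq X$ and such a set $B$, we also have $g(A'\cup B)\ne0$ for some $A'$ in the family. At a leaf, take all subsets of $X$. At an inner node, the pairwise unions of representative families for the two children form a representative family. By linearity, so does any subfamily whose tensors $\beta(A)^{\otimes(d+1)}$ span the same space. Gaussian elimination finds such a subfamily of bounded size.

At the root we evaluate $g$ on the representative family. ∎

## 6. Delta-Matroids and Matroids

For a $(\sigma,\epsilon)$-symmetric $(V,V)$-matrix $M$ and a set $Z\subseteq V$, the sets
$$Z\,\triangle\,S,\qquad\text{with }M[S]\text{ non-singular},$$
are the feasible sets of a delta-matroid [3, 11]. Such a delta-matroid is *representable*. Following [11, 19], it has *branch-width at most $k$* if it has such a representation with $M$ of rank-width at most $k$. We allow the representation to be over any field.

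Let $U\subseteq V$ and $W\subseteq V\setminus U$. The sets $F\subseteq U$ for which $F\cup W$ is feasible, if there are any, are the feasible sets of a *minor* on $U$. A delta-matroid $D$ is a *weak image* of $D'$ if some bijection between their ground sets takes every feasible set of $D$ to a feasible set of $D'$.

**Theorem 6.1.** *Let $D_1,D_2,\dots$ be delta-matroids of branch-width at most $k$, representable over arbitrary fields. Then, for some $i<j$, $D_i$ is a weak image of a minor of $D_j$.*

*Proof.* Represent $D_i$ by $(M_i,Z_i)$, with $M_i$ of rank-width at most $k$. Label each index by whether it belongs to $Z_i$, the two labels being incomparable. Let $f_i$ be the product of the principal subdeterminants that are non-zero at $M_i$.

Apply Theorem 4.4 with $R=\mathbb Z$, and identify $V_i$ with its image $U\subseteq V_j\setminus A$. The labels give $Z_i=Z_j\cap U$. If $M_i[S]$ is non-singular, then so is $(M_j/A)[S]$, and by (1) so is $M_j[A\cup S]$. Hence
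$$Z_j\,\triangle\,(A\cup S)=(Z_i\,\triangle\,S)\cup W,\qquad W=(Z_j\,\triangle\,A)\setminus U,$$
is feasible in $D_j$. So every feasible set of $D_i$ is feasible in the minor of $D_j$ given by $U$ and $W$. ∎

**Corollary 6.2.** *Let $\mathcal M_1,\mathcal M_2,\dots$ be matroids of bounded branch-width, each representable over some field. Then, for some $i<j$, $\mathcal M_i$ is a rank-preserving weak-map image of a minor of $\mathcal M_j$.*

*Proof.* Suppose that a matroid is represented by $(I\mid B)$ with respect to a basis $Z$. Put
$$M=\begin{pmatrix}0&B\\B^t&0\end{pmatrix}.$$
Then $M[S]$ is non-singular exactly when $Z\,\triangle\,S$ is a basis. Moreover, $\rho_M(X)=\operatorname{rk}(X)+\operatorname{rk}(V\setminus X)-\operatorname{rk}(V)$, with ranks taken in the matroid [19]. So Theorem 6.1 applies to the families of bases. Minors of such a family are the families of bases of matroid minors. ∎

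The antichains in [10] show that weak maps cannot be omitted from this statement.

We end with two questions. First, does Theorem 4.4 hold without the bound on rank-width? Over $\mathbb F_2$ this would imply the pivot-minor conjecture. The formulation by polynomials makes the question meaningful over every field.

Second, Kanté [11] asked for a connectivity function of delta-matroids whose branch-width is proportional to the rank-width of any representation. No such function exists over the reals: all positive definite matrices on $V$ give the same delta-matroid, and adding a large multiple of the identity to a symmetric matrix does not change its rank-width. Can the *least* rank-width of a representation, which is the quantity used in Theorem 6.1, be described in terms of feasible sets?
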